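\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\EP}{Erd\H os-P\'osa property}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\statement}[1]{\begin{minipage}[c]{0.8\textwidth}\em #1\end{minipage}}

\title{Long $A$-cycles have the edge-Erd\H os-P\'osa property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $A$-cycle is a cycle that meets a given vertex set $A$. We show that every graph has $k$ edge-disjoint $A$-cycles of length at least $\ell$, or a set of $O(k^2\ell^6\log(k\ell))$ edges that meets all such cycles. The corresponding statement for vertices is a theorem of Bruhn, Joos and Schaudt (2018). As a consequence we determine all eventually periodic sets $L$ for which the $A$-cycles with length in $L$ have the edge-\EP.
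\end{abstract}

\section{Introduction}

Erd\H os and P\'osa \cite{EP65} proved that a graph without $k$ disjoint cycles can be turned into a forest by deleting $O(k\log k)$ vertices. Two extensions of their theorem have received particular attention. One concerns \emph{long} cycles, those of length at least a fixed integer $\ell$ \cite{BBR07}. The other concerns \emph{$A$-cycles}, those that contain a vertex from a prescribed set $A$ \cite{KKM11,PW12}. Bruhn, Joos and Schaudt \cite{BJS18} united the two: every graph has $k$ disjoint long $A$-cycles, or $O(\ell k\log k)$ vertices that meet all long $A$-cycles.

A family that satisfies such a theorem, with any bound that does not depend on the graph or on $A$, is said to have the \emph{vertex-\EP}. It has the \emph{edge-\EP} if there is a function $f$ such that every graph contains $k$ edge-disjoint members of the family or a set of at most $f(k)$ edges that meets all members. We refer to such an edge set as a \emph{hitting set}.

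Each of the two constraints on its own is compatible with the edge property. For $A$-cycles this was shown by Pontecorvi and Wollan \cite{PW12}, and for long cycles by Bruhn, Heinlein and Joos \cite{BHJ19}. To our knowledge it has remained open whether the two constraints can be imposed together. We show that they can.

\begin{theorem}\label{main}
Long $A$-cycles have the edge-\EP. More precisely, for all integers $k\geq1$ and $\ell\geq3$, every graph with a vertex set $A$ contains $k$ edge-disjoint $A$-cycles of length at least $\ell$, or a hitting set for these cycles of size $O(k^2\ell^6\log(k\ell))$.
\end{theorem}

Combining constraints is not harmless in the edge setting. Bruhn \cite{B19} proved that even $A$-cycles have the edge-\EP, but that long even $A$-cycles do not, and that $A$-cycles of length divisible by $m$ do not if $m>2$. With Theorem~\ref{main} we can decide every combination of thresholds and congruences. A set $L$ of integers is \emph{eventually periodic} if there are $m\geq 1$ and $n_0$ such that, for all $n\geq n_0$, we have $n\in L$ if and only if $n+m\in L$.

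\begin{theorem}\label{classification}
Let $L\subseteq\{3,4,\ldots\}$ be eventually periodic. The $A$-cycles with length in $L$ have the edge-\EP\ if and only if $L$ is finite, or contains all sufficiently large integers, or contains all even integers greater than $2$.
\end{theorem}

The vertex property of long $A$-cycles has recently been strengthened to induced packings \cite{AK26}. In general, however, results for vertices do not carry over to edges; see \cite{BHJ18a,BHJ18b} for counterexamples. In our case the usual translation, which turns edge-disjoint closed trails into disjoint cycles of an auxiliary graph, breaks down. A long closed trail through $A$ may split into short cycles that meet $A$ and long cycles that avoid $A$.

For long cycles, the hitting set in \cite{BHJ19} has size $O(k^2\log k+k\ell)$, and Cames van Batenburg, Joret and Ulmer \cite{CJU20} obtained $O(k\ell\log(k\ell))$. For fixed $\ell$ our bound has the order of the former. We do not claim that it is tight. The best lower bound we know is $\Omega(k\log k+k\ell)$, which already holds for long cycles \cite{BHJ19}.

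Our method comes from the proof by Heinlein and Ulmer \cite{HU19} that long $A$-$B$-paths have the edge-\EP. Their key idea is that a vertex in which many edge-disjoint paths end allows any small family of long paths to be rerouted so that one of the many paths becomes free. Lemma~\ref{reroute} is a version of their argument. We also follow them in gaining one unit of length at a time, though we do not use their theorem. Discarding cycles of moderate length in order to control the local structure is an idea from \cite{BHJ19,CJU20}, and finding cycles inside a sparse auxiliary subgraph goes back to Simonovits \cite{S67}.

All graphs are finite and simple. Our notation is that of Diestel \cite{D17}. In particular, for a subgraph $H$, an \emph{$H$-path} is a non-trivial path that has its ends in $H$, and no inner vertex and no edge in $H$.

\section{Proof of the Main Result}

It is more convenient to prescribe edges than vertices. Fix $k\geq1$, $\ell\geq3$, a graph $G$ and a set $S\subseteq E(G)$. An \emph{$S$-cycle} is a cycle with an edge in $S$, and a cycle is \emph{short} if its length is less than $\ell$. If $S$ consists of the edges with an end in $A$, then the $S$-cycles are exactly the $A$-cycles.

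The proof runs as follows. We first use rerouting and induction on $k$ to exclude two configurations. After that, the short $S$-cycles form edge-disjoint subgraphs that we call clusters, and every long $S$-cycle has to leave the clusters of its $S$-edges. A linear algebra argument disposes of all but a few clusters. For the remaining ones we find a small edge set whose deletion makes every surviving long $S$-cycle leave its cluster earlier than before. After $2\ell^2$ such rounds no long $S$-cycle is left.

We begin with some tools. Cycle spaces are taken over $\mathbb F_2$.

\begin{theorem}[Erd\H os and P\'osa \cite{EP62}]\label{EPedge}
There is a non-decreasing integer function $s(m)=O(m\log(2m))$ such that every graph whose cycle space has dimension at least $s(m)$ contains $m$ edge-disjoint cycles.
\end{theorem}

Throughout we put
\[
M=5k\ell\qquad\text{and}\qquad N=s(M).
\]

\begin{lemma}\label{isolate}
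Let $T$ be a set of at least two vertices of a graph, no two of which are joined by $M$ edge-disjoint paths. Then there is a vertex set $X$ with $|X\cap T|=1$ such that fewer than $M$ edges have exactly one end in $X$.
\end{lemma}

\begin{proof}
Every edge of a tree on the vertex set of the graph induces a cut of the graph. By the theorem of Gomory and Hu \cite{GH61} the tree can be chosen such that, for any two vertices, some edge on the tree path between them induces a minimum cut separating them. Contract all tree edges whose cut has at least $M$ edges. The vertices of $T$ then lie in distinct nodes. In the smallest subtree containing these nodes, the edge at a leaf induces a cut as required.
\end{proof}

If all out-degrees of a digraph are at most $2\ell$, then its underlying graph is $4\ell$-degenerate and thus $(4\ell+1)$-colourable. Hence:
\begin{equation}\label{indep}
\statement{A digraph on $n$ vertices with out-degrees at most $2\ell$ has an independent set of size at least $n/(5\ell)$.}
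\end{equation}

\begin{lemma}\label{select}
Let $D_1,\ldots,D_M$ be edge-disjoint subgraphs of $G$, and let $H_1,\ldots,H_M$ be edge-disjoint subgraphs of $G$ with at most $2\ell$ edges each. If every $D_i\cup H_i$ contains a long $S$-cycle, then $G$ contains $k$ edge-disjoint long $S$-cycles.
\end{lemma}

\begin{proof}
Draw an arc from $i$ to $j\neq i$ if $H_i$ shares an edge with $D_j$. By \eqref{indep} there is an independent set of size $k$. The graphs $D_i\cup H_i$ with $i$ in this set are edge-disjoint.
\end{proof}

Next comes the rerouting argument of Heinlein and Ulmer.

\begin{lemma}\label{reroute}
Let $P_1,\ldots,P_m$ be edge-disjoint paths of length at least $p\geq1$, and let $\cQ$ be a set of more than $(2p+7)m$ edge-disjoint paths that start in the same vertex $v$. Then the union of all these paths contains edge-disjoint paths $P'_1,\ldots,P'_m$ of length at least $p$ such that $P'_i$ has the same ends as $P_i$, and such that some path in $\cQ$ shares no edge with any $P_i'$.
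\end{lemma}

\begin{proof}
A \emph{segment} of a path is a maximal non-trivial subpath whose edges all lie in the same member of $\cQ$. Among all systems of edge-disjoint paths in the union that have the right ends and length at least $p$, choose $P'_1,\ldots,P'_m$ with the fewest segments in total.

Suppose that every $Q\in\cQ$ contains an edge of the system. Consider the first such edge on $Q$, seen from $v$. Call the segment containing it the \emph{first segment} of $Q$, and call the end of this edge that is closer to $v$ on $Q$ the \emph{entry} of that segment. Some path $P$ of the system contains at least $2p+8$ first segments. Let $P^-$ and $P^+$ be the subpaths formed by the first $p$ and by the last $p$ edges of $P$. As segments are edge-disjoint, there are eight first segments $Z_1,\ldots,Z_8$ that lie, in this order, between $P^-$ and $P^+$.

Let $x$ and $x'$ be the entries of $Z_4$ and $Z_8$. The two corresponding paths of $\cQ$ lead from $v$ to $x$ and to $x'$ without using an edge of the system. So there is an $x$-$x'$-path $R$ that uses no edge of the system and consists of at most two subpaths of members of $\cQ$. Let $R_0$ be the subpath of $R$ from $x$ to its first vertex in $P^-\cup x'P$. We choose a subpath $R'$ of $R_0$ with ends $y,y'$ as follows.
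\begin{itemize}
\item If $R_0$ ends in $P^-$, then it avoids $P^+$. Let $R'$ lead from $y\in P^-$ to $y'\in xP$ and have no inner vertex in $P^-\cup xP$. Then $y'P$ contains $P^+$, and $yPy'$ contains $Z_1,Z_2,Z_3$.
\item If $R_0$ ends in $x'P$, then it avoids $P^-$. Let $R'$ lead from $y\in Px$ to $y'\in x'P$ and have no inner vertex in $Px\cup x'P$. Then $Py$ contains $P^-$, and $yPy'$ contains $Z_5,Z_6,Z_7$.
\end{itemize}
In both cases $PyR'y'P$ is a path of length at least $p$ with the same ends as $P$, and it is edge-disjoint from the other paths of the system. Compared with $P$ it has lost at least three segments and gained at most two. This contradicts the choice of the system.
\end{proof}

An \emph{anchor} is a subgraph of $G$ with fewer than $2\ell$ edges that contains an edge of $S$ and is either a single edge or $2$-connected. By Menger's theorem, any two distinct vertices of an anchor are joined in the anchor by a path through any given edge of it. We call $G$ \emph{reduced} if the following two conditions hold.
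\begin{enumerate}[(R1)]
\item Every long $S$-cycle has length greater than $5\ell$.
\item There is no anchor $H$ together with $M$ edge-disjoint paths in $G-E(H)$ with a common first vertex such that $H\cup Q$ contains a long $S$-cycle for each of these paths $Q$.
\end{enumerate}

\begin{lemma}\label{notreduced}
If $G$ is not reduced, then there is a set $E_0$ of at most $5\ell$ edges with the following property: if $G-E_0$ contains $k-1$ edge-disjoint long $S$-cycles, then $G$ contains $k$.
\end{lemma}

\begin{proof}
If (R1) fails, let $E_0$ be the edge set of a long $S$-cycle of length at most $5\ell$. If (R2) fails for $H$ and a set $\cQ$ of $M$ paths, let $E_0=E(H)$. Given edge-disjoint long $S$-cycles $C_1,\ldots,C_{k-1}$ in $G-E_0$, pick an edge $e_i\in S$ on each $C_i$, and remove from $\cQ$ the paths that contain some $e_i$. More than $(2\ell+5)(k-1)$ paths remain. Apply Lemma~\ref{reroute} to them and to the paths $C_i-e_i$, with $p=\ell-1$. The cycles $P_i'+e_i$ are edge-disjoint long $S$-cycles, and they use no edge of $H\cup Q$ for some $Q\in\cQ$. We find one more long $S$-cycle in $H\cup Q$.
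\end{proof}

Up to and including Lemma~\ref{round} we assume:
\begin{equation}\label{standing}
\statement{$G$ is reduced and does not contain $k$ edge-disjoint long $S$-cycles.}
\end{equation}
Every subgraph of $G$ inherits this assumption.

For $e\in S$ let $K_G(e)$ be the union of $e$ and all short cycles of $G$ through $e$. We call these subgraphs the \emph{clusters} of $G$.

\begin{lemma}\label{cluster}
Let $e\in S$ and $K=K_G(e)$.
\begin{enumerate}[\rm (a)]
\item Any two vertices of $K$ lie in an anchor $H\subseteq K$ that contains $e$.
\item Every $K$-path has length greater than $3\ell$.
\item A cluster that shares two vertices with $K$ is equal to $K$. In particular, distinct clusters are edge-disjoint.
\item Every cycle in $K$ through $e$ is short.
\item Every path in $K$ has length less than $2\ell^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Unless $K$ is a single edge, each of the two vertices lies on a short cycle through $e$. The union of these two cycles is an anchor.

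(b) By (a), a $K$-path of length at most $3\ell$ extends to a cycle through $e$ of length less than $5\ell$. This cycle is short by (R1), and therefore contained in $K$, a contradiction.

(c) Let $K'=K_G(e')$ share two vertices with $K$. By (a) they are joined by a path through $e'$ of length less than $2\ell$. By (b) this path contains no $K$-path, so it lies in $K$. Now every short cycle through $e'$ has two vertices in $K$, and so it lies in $K$ for the same reason. Thus $K'\subseteq K$, and equality follows by symmetry.

(d) Otherwise let $C$ be a shortest long cycle in $K$ through $e$, and write $C-e=x_0\ldots x_n$. We have $n\geq5\ell$ by (R1). Let $j=\lfloor n/2\rfloor$, so that $2\ell\leq j\leq n-2\ell$. As $x_j$ lies on a short cycle through $e$, there is a path $W$ in $K-e$ of length less than $\ell$ from $x_j$ to $x_0$ or $x_n$. Let $x_a$ be a vertex of $W$ with $\ell\leq a\leq n-\ell$, and let $x_b$ be the next vertex of $C$ on $W$. Replacing the subpath of $C-e$ between $x_a$ and $x_b$ by $x_aWx_b$ yields a cycle in $K$ through $e$. It is long, as it contains $x_0\ldots x_a$ or $x_a\ldots x_n$. By the choice of $C$, the path $x_aWx_b$ has length at least $|a-b|$. It follows inductively that every vertex $x_b$ on $W$ satisfies $|b-j|<\ell$. This is false for the last vertex of $W$.

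(e) Let $P$ be a path in $K$, and let $H$ be an anchor as in (a) that contains its ends. The vertices of $H$ divide $P$ into fewer than $2\ell$ subpaths, each of which is an edge of $H$ or an $H$-path. Every $H$-path in $K$ extends to a cycle in $K$ through $e$, so it has length less than $\ell$ by (d).
\end{proof}

Let $K$ be a cluster and $c\in V(K)$. A \emph{lasso at $(K,c)$} is a pair $(H,P)$, where $H\subseteq K$ is an anchor containing $c$, and $P$ is a path in $G$ from $c$ to another vertex of $H$ whose first edge is not in $K$. An edge set \emph{meets} the lasso if it contains an edge of $H\cup P$. We observe:
\begin{equation}\label{lasso}
\statement{If $(H,P)$ is a lasso, then $H\cup P$ contains a long $S$-cycle.}
\end{equation}
Indeed, the subpath of $P$ from $c$ to its next vertex in $H$ is an $H$-path. It contains a $K$-path, so its length exceeds $3\ell$, and we can close it by a path in $H$ through an edge of $S$.

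For a cluster $K$ and $x\in V(K)$ we define a linear form $\varphi_{K,x}$ on the cycle space of $G$. It maps an edge set $Z$ to the number of edges of $Z\cap E(K)$ at $x$, modulo $2$. So a cycle has value $1$ if and only if it enters or leaves $K$ at $x$.

\begin{lemma}\label{rank}
There are no $N$ distinct clusters $K_i$ with vertices $x_i\in V(K_i)$ such that the forms $\varphi_{K_i,x_i}$ are linearly independent.
\end{lemma}

\begin{proof}
Otherwise these forms define a surjective linear map $\varphi$ from the cycle space onto $\mathbb F_2^N$. Take a maximal spanning forest of $G$, and add $N$ edges whose fundamental cycles are mapped to a basis. The cycle space of the resulting graph has dimension $N$, and $\varphi$ is injective on it. By Theorem~\ref{EPedge} this graph contains edge-disjoint cycles $D_1,\ldots,D_M$. They are linearly independent, and hence so are their images. The matrix with rows $\varphi(D_j)$ therefore has a non-singular $M\times M$ submatrix. Consequently we may renumber the clusters such that $\varphi_{K_j,x_j}(D_j)=1$ for $j=1,\ldots,M$.

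Now $D_j$ has an edge in $K_j$ and an edge outside $K_j$, so it contains a $K_j$-path. This path forms a lasso with some anchor $H_j\subseteq K_j$, by Lemma~\ref{cluster}(a). The $H_j$ are edge-disjoint by Lemma~\ref{cluster}(c). So \eqref{lasso} and Lemma~\ref{select} contradict \eqref{standing}.
\end{proof}

Choose a maximal family of linearly independent forms $\varphi_{K,x}$ that belong to distinct clusters, and let $U$ be its span. We call the clusters that occur in the family \emph{special}, and all others \emph{ordinary}. By Lemma~\ref{rank} and by maximality:
\begin{equation}\label{special}
\statement{There are fewer than $N$ special clusters, $\dim U<N$, and $\varphi_{K,x}\in U$ for every ordinary cluster $K$ and every $x\in V(K)$.}
\end{equation}

The ordinary clusters are dealt with by (R2).

\begin{lemma}\label{ordinary}
There is a set of at most $MN$ edges that meets every long cycle containing an edge $e\in S$ for which $K_G(e)$ is ordinary.
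\end{lemma}

\begin{proof}
We construct edge sets $F_1,F_2,\ldots$ as long as the sets constructed so far miss a cycle of this kind. Let $C_j$ be such a cycle that avoids $F_1\cup\ldots\cup F_{j-1}$, and let $K$ be the corresponding ordinary cluster. By Lemma~\ref{cluster}(d), $C_j$ is not contained in $K$. So the set $T$ of all $x\in V(K)$ with $\varphi_{K,x}(C_j)=1$ has at least two elements.

Any two vertices of $T$ lie in an anchor $H\subseteq K$, and every path between them in $G-E(K)$ forms a lasso with $H$. By \eqref{lasso} and (R2), there are fewer than $M$ edge-disjoint paths of this kind. Lemma~\ref{isolate}, applied in $G-E(K)$, gives a set $X$ with $|X\cap T|=1$ such that the set $F_j$ of edges of $G-E(K)$ with exactly one end in $X$ has size less than $M$. Put
\[
\psi_j=\sum_{x\in X\cap V(K)}\varphi_{K,x}.
\]
Then $\psi_j\in U$ by \eqref{special}, and $\psi_j(C_j)=1$. For every cycle $C$, the value $\psi_j(C)$ is the parity of the number of edges of $C\cap K$ with exactly one end in $X$. As $C$ has an even number of edges in every cut, this equals the parity of $|E(C)\cap F_j|$. Hence $\psi_j(C_i)=0$ for all $i>j$.

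It follows that $\psi_1,\psi_2,\ldots$ are linearly independent. So the construction stops after fewer than $N$ steps.
\end{proof}

In the special clusters we aim to meet all lassos. We start with the lassos at a single vertex.

\begin{lemma}\label{onevertex}
For every cluster $K$ and every $c\in V(K)$ there is a set of at most $2\ell(M-1)$ edges that meets all lassos at $(K,c)$.
\end{lemma}

\begin{proof}
Let $G'$ arise from $G$ by deleting the edges of $K$ at $c$. Choose $j$ maximal such that there are lassos $(H_1,R_1),\ldots,(H_j,R_j)$ at $(K,c)$ in which the anchors $H_i$ are edge-disjoint and the paths $R_i$ are edge-disjoint. Then $j<M$ by \eqref{lasso} and Lemma~\ref{select}. The paths $R_i$ lie in $G'$. Direct them away from $c$, and let $b_i$ be the last vertex of $R_i$.

Let $X$ be the set of vertices that can be reached from $c$ by a path in $G'$ that traverses no edge of any $R_i$ in the forward direction. Every edge of $G'$ with exactly one end in $X$ lies on some $R_i$ and is directed out of $X$. So no $R_i$ returns to $X$, and there are at most $j$ such edges. Let $F$ consist of these edges and the edges of $H_1,\ldots,H_j$. Then $|F|\leq 2\ell j$.

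Suppose that $F$ misses a lasso $(H,P)$ at $(K,c)$. Since $P$ lies in $G'$, its last vertex $b$ belongs to $X$. Thus there is an augmenting path from $c$ to $b$ for the flow formed by $R_1,\ldots,R_j$. Augmenting along it, we obtain $j+1$ edge-disjoint paths in $G'$ from $c$ to $b_1,\ldots,b_j,b$, respectively. They form lassos with $H_1,\ldots,H_j,H$, contrary to the choice of $j$.
\end{proof}

\begin{lemma}\label{allspecial}
There is a set of at most $14\ell^2MN$ edges that meets every lasso at every pair $(K,c)$ with $K$ special.
\end{lemma}

\begin{proof}
We choose the edges greedily. While they miss some lasso $(H_i,P_i)$ at a pair $(K_i,c_i)$ with $K_i$ special, we add $E(H_i)$ and the set that Lemma~\ref{onevertex} provides for $(K_i,c_i)$. Each step adds at most $2\ell M$ edges, the pairs $(K_i,c_i)$ are distinct, and the anchors $H_i$ are edge-disjoint. Suppose for a contradiction that the process runs for $7\ell N$ steps.

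For every special cluster $K$ fix an edge $e_K\in S$ with $K=K_G(e_K)$. For $x\in V(K)$ let $C(K,x)\subseteq K$ be a short cycle through $e_K$ and $x$; if $K$ is a single edge, put $C(K,x)=K$. Let $G_0$ arise from $G$ by deleting the edges of all special clusters. We claim:
\begin{equation}\label{skeleton}
\statement{There is a union $Y$ of all edges $e_K$ and at most $2N$ graphs $C(K,x)$ such that edges $e_K,e_{K'}$ that lie in the same component of $G$ also lie in the same component of $G_0\cup Y$.}
\end{equation}
Start with just the edges $e_K$. If the conclusion fails for two of them, follow a path of $G$ from one to the other. It consists of paths in special clusters and paths in $G_0$. So we find special clusters $K,K'$ and vertices $x\in V(K)$, $x'\in V(K')$ such that $x,x'$ lie in the same component of $G_0$, while $e_K,e_{K'}$ lie in different components of $G_0\cup Y$. Adding $C(K,x)$ and $C(K',x')$ to $Y$ merges these two components. As there are fewer than $N$ special clusters, this happens fewer than $N$ times, which proves \eqref{skeleton}.

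Discard every index $i$ for which $c_i$ is incident with an edge of $Y\cap K_i$. We lose at most $2N+2N(\ell-1)=2\ell N$ indices, so at least $5\ell N$ remain. For each remaining $i$, the cluster $K_i$ is not a single edge, and $c_i$ is not an end of $e_{K_i}$. Let $b_i$ be a neighbour of $c_i$ in $H_i$. Follow $P_i$ from $c_i$ until it reaches another vertex of $K_i$ or is about to use an edge of a special cluster, and let $w_i$ be the vertex where we stop. Put $K_i'=K_i$ if $w_i\in V(K_i)\setminus\{c_i\}$. Otherwise let $K_i'$ be the special cluster that contains the next edge of $P_i$. Then
\[
c_iP_iw_i\subseteq G_0,\qquad w_i\in V(K_i'),\qquad (K_i',w_i)\neq(K_i,c_i).
\]

Draw an arc from $i$ to $j\neq i$ if $C(K_i,b_i)\cup C(K_i',w_i)$ contains an edge of $K_j$ at $c_j$. All out-degrees are less than $2\ell$, so by \eqref{indep} there is an independent set $I$ of size at least $N$. Let $G_1$ arise from $G$ by deleting, for every $j\in I$, the edges of $K_j$ at $c_j$. Note that $G_0\cup Y\subseteq G_1$. We claim:
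\begin{equation}\label{connected}
\statement{For every $i\in I$, the vertices $c_i$ and $b_i$ lie in the same component of $G_1$.}
\end{equation}
Since $I$ is independent, the only edges of $C(K_i,b_i)$ and $C(K_i',w_i)$ that can be missing in $G_1$ are edges of $K_i$ at $c_i$. A cycle in $K_i$ through $e_{K_i}$ stays connected, and keeps $e_{K_i}$, when $c_i$ is removed. Moreover $b_i\neq c_i$, and $w_i\neq c_i$ if $K_i'=K_i$. So $G_1$ connects $b_i$ to $e_{K_i}$, and $w_i$ to $e_{K_i'}$. It connects these two edges by \eqref{skeleton}, and it contains $c_iP_iw_i$. This proves \eqref{connected}.

Take a maximal spanning forest of $G_1$ and add the edges $c_ib_i$ with $i\in I$. These edges are distinct and do not lie in $G_1$. By \eqref{connected}, the cycle space of the resulting graph has dimension $|I|\geq N$, so the graph contains $M$ edge-disjoint cycles. Each such cycle $D$ contains an edge $c_ib_i$ with $i\in I$. The other edge of $D$ at $c_i$ is not in $K_i$. This is clear if it lies in $G_1$. If it were an edge $c_jb_j$ of $K_i$ with $j\in I\setminus\{i\}$, then $K_j=K_i$ and $b_j=c_i$, and there would be an arc from $j$ to $i$. Therefore $(H_i,D-c_ib_i)$ is a lasso. Different cycles yield different indices $i$, so \eqref{lasso} and Lemma~\ref{select} contradict \eqref{standing}.
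\end{proof}

It remains to see what is gained by meeting the lassos. Let $C$ be a long cycle with a fixed orientation, and let $e\in S$ be an edge of $C$. We write $r_G(C,e)$ for the length of the longest subpath of $C$ that starts with $e$, follows the orientation, and lies in $K_G(e)$. By Lemma~\ref{cluster}(e),
\begin{equation}\label{range}
1\leq r_G(C,e)<2\ell^2.
\end{equation}

\begin{lemma}\label{round}
There is a set $F$ of at most $15\ell^2MN$ edges such that $r_{G-F}(C,e)<r_G(C,e)$ for every oriented long cycle $C$ in $G-F$ and every $e\in S\cap E(C)$.
\end{lemma}

\begin{proof}
Let $F$ be the union of the sets from Lemmas~\ref{ordinary} and~\ref{allspecial}, and consider $C$ and $e$ as in the statement. The cluster $K=K_G(e)$ is special. Let the subpath that defines $r_G(C,e)$ lead from $y$ to $c$, and let $P$ be the rest of $C$, directed from $c$ to $y$. By Lemma~\ref{cluster}(d) the cycle $C$ is not contained in $K$, so the first edge of $P$ is not in $K$.

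Suppose that $c$ lies in $K_{G-F}(e)$. Then $c$ is an end of $e$ or lies on a short cycle through $e$ in $G-F$. This edge or cycle is an anchor $H\subseteq K$ that contains $c$ and $y$. So $(H,P)$ is a lasso at $(K,c)$ that $F$ does not meet, which is impossible. Hence $c$ does not lie in $K_{G-F}(e)$, and the inequality follows.
\end{proof}

We now drop assumption \eqref{standing} and prove the following form of Theorem~\ref{main}.

\begin{theorem}\label{Sversion}
Every graph $G$ with an edge set $S$ contains $k$ edge-disjoint long $S$-cycles, or a hitting set for long $S$-cycles of size at most
\[
f(k,\ell)=150\,k\ell^5\,s(5k\ell)+5\ell(k-1)=O\bigl(k^2\ell^6\log(k\ell)\bigr).
\]
\end{theorem}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Let $k\geq2$, and assume that $G$ does not contain $k$ edge-disjoint long $S$-cycles.

If $G$ is not reduced, take $E_0$ from Lemma~\ref{notreduced}. Then $G-E_0$ does not contain $k-1$ edge-disjoint long $S$-cycles. By induction, $G$ has a hitting set of size at most $f(k-1,\ell)+5\ell\leq f(k,\ell)$.

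If $G$ is reduced, then $G$ and all its subgraphs satisfy \eqref{standing}. Apply Lemma~\ref{round} and delete $F$, and do this $2\ell^2$ times in total, each time with the clusters of the current graph. By \eqref{range} no long $S$-cycle survives. We have deleted at most $30\ell^4MN\leq f(k,\ell)$ edges.
\end{proof}

\section{Corollaries}

In this section we derive Theorem~\ref{classification}. Let us call an $A$-cycle with length in $L$ an \emph{$(A,L)$-cycle}. Two of the three positive cases follow at once.

\begin{corollary}\label{cofinite}
If $L$ is finite or contains all sufficiently large integers, then $(A,L)$-cycles have the edge-\EP.
\end{corollary}

\begin{proof}
Choose $\ell\geq3$ such that $L$ contains either all or none of the integers from $\ell$ onwards. Take a maximal family of edge-disjoint $(A,L)$-cycles of length less than $\ell$. Unless it has $k$ members, its fewer than $k\ell$ edges meet all $(A,L)$-cycles of length less than $\ell$. If $L$ is infinite, apply Theorem~\ref{main} to the longer ones.
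\end{proof}

The third case rests on the theorem of Bruhn \cite{B19} that even $A$-cycles have the edge-\EP.

\begin{lemma}\label{even}
If $L$ contains all even integers greater than $2$, then $(A,L)$-cycles have the edge-\EP.
\end{lemma}

\begin{proof}
By Bruhn's theorem we may assume, after deleting a bounded number of edges, that $G$ has no even $A$-cycle. Let $S$ be the set of edges with an end in $A$, and let $e,e'\in S$ be distinct edges of the same block $B$. They lie on a common cycle $C$. Suppose that $B-\{e,e'\}$ is connected. Then some $C$-path $R$ joins the two components of $C-\{e,e'\}$. Each of the three cycles in $C\cup R$ contains $e$ or $e'$, and one of them is even, a contradiction. So $\{e,e'\}$ is a cut of $B$, and every cycle through $e'$ also contains $e$.

Hence a single edge meets all $A$-cycles in a block. Either $k$ blocks contain an $(A,L)$-cycle, or $k-1$ further edges complete a hitting set.
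\end{proof}

For the remaining sets $L$ we adapt the counterexamples of \cite{B19,BHJ18a}.

\begin{lemma}\label{negative}
Let $L$ be eventually periodic, infinite and with infinite complement, and let $2a\notin L$ for some integer $a\geq2$. Then $(A,L)$-cycles do not have the edge-\EP.
\end{lemma}

\begin{proof}
Let $m$ and $n_0\geq2$ be as in the definition of eventual periodicity, and choose $p,q\geq n_0$ with $p\in L$ and $q\notin L$. Given $h\geq1$, put $n=2h+2$ and take a plane $n\times n$ grid. Join a new vertex $u$ to the first vertex, and a new vertex $v$ to the last vertex, of every row except the top row. Split every grid vertex of degree $4$ into two adjacent vertices of degree $3$, keeping the graph plane. Rows and columns remain paths, and each edge lies in at most one row and at most one column.

Now replace every edge by a path of length at least $n_0$. Modulo $m$, this length is $q-a$ for the edges at $u$, it is $p-q$ for the edges of the top row, and it is $0$ for all other edges. Call the resulting graph $W$. To obtain $G$, add $n$ internally disjoint $u$-$v$-paths of length $a$, and let $A$ consist of one inner vertex of each.

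An $A$-cycle either consists of two of the new paths, and then has length $2a\notin L$, or it consists of one new path and a $u$-$v$-path in $W$. In the second case its length is at least $n_0$ and congruent to $q+t(p-q)$ modulo $m$, where $t$ is the number of subdivided top edges it uses. So the length lies in $L$ if $t=1$, and not if $t=0$.

Suppose that $G$ has two edge-disjoint $(A,L)$-cycles. Their $u$-$v$-paths $P,P'$ in $W$ are internally disjoint, since only $u$ and $v$ can have degree greater than $3$. They contain inner vertices $x$ and $x'$, respectively, of subdivided top edges. We may assume that $u,x,x',v$ appear in this order on the boundary of the outer face of $W$. But then the disjoint paths $uP'x'$ and $xPv$ contradict planarity.

On the other hand, any $h$ edges miss one of the new paths. They also miss some row other than the top row together with its connections to $u$ and $v$, and two consecutive columns together with the top edge between them. The union of these contains an $A$-cycle with $t=1$. So every hitting set has more than $h$ edges, and $h$ was arbitrary.
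\end{proof}

Corollary~\ref{cofinite} and Lemmas~\ref{even} and~\ref{negative} together prove Theorem~\ref{classification}.

\begin{thebibliography}{99}

\bibitem{AK26}
J.~Ahn and O.~Kwon, \emph{Erd\H os-P\'osa property for induced packings of long $S$-cycles}, arXiv:2608.22349, 2026.

\bibitem{BBR07}
E.~Birmel\'e, J.A.~Bondy, and B.~Reed, \emph{The Erd\H os-P\'osa property for long circuits}, Combinatorica \textbf{27} (2007), 135--145.

\bibitem{B19}
H.~Bruhn, \emph{Even $A$-cycles have the edge-Erd\H os-P\'osa property}, J.~Graph Theory (2022); arXiv:1910.00642.

\bibitem{BHJ18a}
H.~Bruhn, M.~Heinlein, and F.~Joos, \emph{Frames, $A$-paths, and the Erd\H os-P\'osa property}, SIAM J.~Discrete Math. \textbf{32} (2018), 1246--1260.

\bibitem{BHJ18b}
H.~Bruhn, M.~Heinlein, and F.~Joos, \emph{The edge-Erd\H os-P\'osa property}, arXiv:1809.11038, 2018.

\bibitem{BHJ19}
H.~Bruhn, M.~Heinlein, and F.~Joos, \emph{Long cycles have the edge-Erd\H os-P\'osa property}, Combinatorica \textbf{39} (2019), 1--36.

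\bibitem{BJS18}
H.~Bruhn, F.~Joos, and O.~Schaudt, \emph{Long cycles through prescribed vertices have the Erd\H os-P\'osa property}, J.~Graph Theory \textbf{87} (2018), 275--284.

\bibitem{CJU20}
W.~Cames van Batenburg, G.~Joret, and A.~Ulmer, \emph{Erd\H os-P\'osa from ball packing}, SIAM J.~Discrete Math. (2020); arXiv:1912.07965.

\bibitem{D17}
R.~Diestel, \emph{Graph theory}, fifth ed., Springer, 2017.

\bibitem{EP62}
P.~Erd\H os and L.~P\'osa, \emph{On the maximal number of disjoint circuits of a graph}, Publ. Math. Debrecen \textbf{9} (1962), 3--12.

\bibitem{EP65}
P.~Erd\H os and L.~P\'osa, \emph{On independent circuits contained in a graph}, Canad. J.~Math. \textbf{17} (1965), 347--352.

\bibitem{GH61}
R.E.~Gomory and T.C.~Hu, \emph{Multi-terminal network flows}, J.~Soc. Indust. Appl. Math. \textbf{9} (1961), 551--570.

\bibitem{HU19}
M.~Heinlein and A.~Ulmer, \emph{Long $A$-$B$-paths have the edge-Erd\H os-P\'osa property}, arXiv:1903.07989, 2019.

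\bibitem{KKM11}
N.~Kakimura, K.~Kawarabayashi, and D.~Marx, \emph{Packing cycles through prescribed vertices}, J.~Combin. Theory Ser.~B \textbf{101} (2011), 378--381.

\bibitem{PW12}
M.~Pontecorvi and P.~Wollan, \emph{Disjoint cycles intersecting a set of vertices}, J.~Combin. Theory Ser.~B \textbf{102} (2012), 1134--1141.

\bibitem{S67}
M.~Simonovits, \emph{A new proof and generalizations of a theorem of Erd\H os and P\'osa on graphs without $k+1$ independent circuits}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 191--206.

\end{thebibliography}

\end{document}
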